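\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbf R}\def\PP{\mathbf P}\def\QQ{\mathbf Q}\def\EE{\mathbf E}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cS{\mathcal S}\def\cV{\mathcal V}
\def\uh{\underline h}
\def\loc{{\rm loc}}
\def\Cap{{\rm Cap}}
\def\Div{\mathop{\rm div}}

\title{On the Dirichlet forms of Brownian motion\\ in arbitrary attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy form with weight $h^2$, where $h$ is a positive solution of a Schr\"odinger equation with an arbitrary attractive potential, or a limit of such solutions. In dimensions $d\le4$ we prove that the ratio of two positive solutions satisfies Harnack's inequality with a constant independent of the potential, and that $C_c^\infty(\RR^d)$ is always a core of the form. Both statements are false in every dimension $d\ge5$. For $d\le3$ we determine all limits of continuous homopolymer measures with bounded free energy. In every dimension we show that some Brownian motion conditioned to hit a compact polar set $K$ has a recurrent symmetric extension if and only if the Laplacian on $C_c^\infty(\RR^d\setminus K)$ is not essentially self-adjoint. This answers a question of Fitzsimmons and Li. The extension we construct can be made a semi-martingale exactly when $K$ has positive Riesz capacity of order $d-3$.
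\end{abstract}

\section{Introduction}

This paper starts from the homopolymer model of Cranston, Koralov, Molchanov and Vainberg \cite{CKMV1,CKMV2} and from the analysis of its zero-range limit by Fitzsimmons and Li \cite{FL}. Let $Z$ be a standard Brownian motion in $\RR^d$, $d\ge2$, with law $\QQ^x$. A bounded function $V\ge0$ defines the polymer measure
\begin{equation}\label{gibbs}
d\PP^{x,V}_T=\frac{\exp\big(\frac12\int_0^TV(Z_s)\,ds\big)}{\QQ^x\big[\exp\big(\frac12\int_0^TV(Z_s)\,ds\big)\big]}\,d\QQ^x
\end{equation}
on $C([0,T],\RR^d)$. When $d=3$, a well of suitable depth can be shrunk to the origin in such a way that the attraction survives. The limit as $T\to\infty$ is then the distorted Brownian motion associated with $h(x)=e^{-\gamma|x|}/|x|$. It is proved in \cite{FL} that its energy form has core $C_c^\infty(\RR^3)$, that it hits the origin, and that it is not a semi-martingale. Further work on a single centre includes \cite{Mi1,Mi2,Na}.

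For $d\ge4$, Fitzsimmons and Li noticed two obstructions to the construction. The Laplacian on $C_c^\infty(\RR^d\setminus\{0\})$ is essentially self-adjoint, and the excursions of the conditioned process cannot be concatenated. They left open how these facts are related.

The one-centre theory rests on explicit formulas and on the classification of point interactions \cite{AGHH}. We ask what remains true when nothing is known about the potential except that it is attractive and has bounded free energy. Fix $\gamma>0$, and let $\cV$ be the class of bounded measurable $V\ge0$ with $-\Delta-V\ge-\gamma^2$ on $L^2(\RR^d)$. For each $V\in\cV$ the equation $(\gamma^2-\Delta)h=Vh$ has a positive solution \cite[\S C.8]{Si}. These solutions, and their nonzero limits, lie in the cone
\[
\cS:=\{h\in L^1_\loc(\RR^d):\ h\ge0,\ h\ne0,\ \mu_h:=(\gamma^2-\Delta)h\text{ is a nonnegative measure}\}.
\]
For $h\in\cS\cap L^2_\loc$ put $m:=h^2dx$ and
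\begin{equation}\label{form}
\begin{aligned}
&\cF^h:=\{u\in L^2(m):\nabla u\in L^2(m)\},\\
&\cE^h(u,v):=\frac12\int\nabla u\cdot\nabla v\,dm,\qquad u,v\in\cF^h .
\end{aligned}
\end{equation}
The form of \cite{FL} is the case $d=3$, $\mu_h=c\delta_0$.

Our main result is a Harnack inequality that does not see the potential. By Theorem~\ref{harnack}, if $d\le4$, $V\ge0$, and $u,v$ are positive solutions of $\Delta u+Vu=0$ in the ball $B_4$, then
\begin{equation}\label{ratio}
\sup_{B_1}\frac uv\le C\inf_{B_1}\frac uv
\end{equation}
with an \emph{absolute} constant $C$. Neither $u$ nor $v$ obeys such an estimate on its own. It follows that on $\RR^d$, $d\le4$, an attractive Schr\"odinger operator has at most one positive solution up to a factor, and that this solution determines the Green function up to absolute constants (Corollary~\ref{green}). The estimate behind \eqref{ratio} also shows that $C_c^\infty(\RR^d)$ is a core of \eqref{form} for every $h$ when $d\le4$ (Theorem~\ref{core}). The dimension is sharp: the Harnack inequality, the uniqueness of positive solutions and the core property all fail for every $d\ge5$ (Theorem~\ref{five}).

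For $d\le3$ the parabolic theory is uniform as well. Theorem~\ref{limits} says that every sequence of polymer measures with potentials in $\cV$ has a convergent subsequence, and that the possible limits are exactly the measures built from the forms \eqref{form}. This is a counterpart, for attractive potentials, of the description by Dal Maso and Mosco \cite{DM} of the limits of repulsive ones. We do not classify the limits when $d\ge4$.

Finally we take $\mu_h$ to be carried by a compact polar set $K$, in any dimension. Theorem~\ref{obstruction} shows that the analytic and the probabilistic obstructions of \cite{FL} are equivalent. Theorem~\ref{semimart} locates the threshold for the semi-martingale property.

Let us compare with what was known. The classical Harnack inequalities for Schr\"odinger operators \cite{AS,CFG} have constants that depend on the Kato modulus of $V$. The upper estimates for general attractive potentials in \cite{FNV,JMV} require a form bound strictly less than one, which excludes the resonant potentials that produce point interactions. The usual criterion for the core property \cite{RZ} requires $h\in H^1_\loc$. It is classical that small powers of superharmonic functions are Muckenhoupt weights \cite{HKM}. For $d\le3$ this applies to $h^2$, so that Theorems~\ref{core} and \ref{harnack} can then also be deduced from the theory of such weights \cite{FKS,Zh}, and the Gaussian bounds in Theorem~\ref{limits} come from this observation. For $d=4$ the weights $h^2$ are neither uniformly doubling nor locally bounded in $L^1$, and a different argument is needed. We use cut-off functions that vary only on well-chosen spheres, an idea we take from Bella and Sch\"affner \cite{BS}, whose integrability hypotheses do not hold here. Our counterexample combines Zhikov's mechanism for the non-density of smooth functions \cite{Zh} with the thin conducting fibres of homogenization theory \cite{BB}. We are not aware of an earlier statement of \eqref{ratio}.

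\subsection*{Notation}

We write $B(x,r)$ for an open ball, $B_r:=B(0,r)$, and $\uh(x,r)$ for the essential infimum of $h$ on $B(x,r)$. For a domain $D$, the class $\cS(D)$ is defined like $\cS$, with $D$ in place of $\RR^d$. The positive constants $c,C$ depend only on $d$ and $\gamma$ unless otherwise stated, and $a\asymp b$ means $cb\le a\le Cb$. The norm of $L^2(dx)$ is $\|\cdot\|$, and $G$ is the kernel of $(\gamma^2-\Delta)^{-1}$. We fix a smooth radial probability density $\varrho$ supported in $B_1$, and put $\varrho_\epsilon:=\epsilon^{-d}\varrho(\cdot/\epsilon)$. Terminology for Dirichlet forms follows \cite{FOT}.

\section{The Dirichlet forms induced by superharmonic functions}

We begin with classical facts. Note that $\cS$ is preserved by $h\mapsto h(x+r\,\cdot)$ for $r\le1$, so estimates at scale one pass to smaller scales. For superharmonic $h$ they pass to all scales.

\begin{lemma}\label{weak}
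Let $0<r\le10$, $h\in\cS(B(x,2r))$ and $1\le p<d/(d-2)$. Then $\uh(x,r)>0$ and, with $C$ depending also on $p$,
\begin{equation}\label{wh}
\Big(r^{-d}\int_{B(x,r)}h^p\Big)^{1/p}+r^{1-d}\int_{B(x,r)}|\nabla h|+r^{2-d}\mu_h(B(x,r))\le C\,\uh(x,r).
\end{equation}
In particular $\uh(x,r/2)\le C\uh(x,r)$.
\end{lemma}

The bound on the first term is the weak Harnack inequality \cite[Theorem~8.18]{GT}, applied to mollifications of $h$ along chains of balls. The third term is estimated by testing against a cut-off function, and the second by the Riesz decomposition.

Since $h$ is locally bounded below, $\cF^h\subset H^1_\loc$, and \eqref{form} is a Dirichlet form. The next lemma holds in every dimension.

\begin{lemma}\label{trace}
Let $h\in\cS(D)$ and let $g$ be Lipschitz with compact support in $D$. Then
\begin{equation}\label{log}
\|g\nabla\log h\|^2\le4\|\nabla g\|^2+2\gamma^2\|g\|^2 .
\end{equation}
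If $D=B_4$ and the support of $g$ lies in $B_2$, then
\begin{equation}\label{tr}
\uh(0,2)\int g^2\,(d\mu_h+h\,dx)\le C\int h^2|\nabla g|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $h$, integration of $g^2/h$ against $\mu_h$ gives
\[
0\le\gamma^2\|g\|^2+2\int g\nabla g\cdot\nabla\log h-\|g\nabla\log h\|^2,
\]
and \eqref{log} follows. The general case is obtained by mollification and Fatou's lemma.

Summing \eqref{wh} over dyadic balls centred at $x$, and using it once more on $B_2$, we get
\[
\int_{B_2}h(y)|x-y|^{1-d}dy\le Ch(x)\quad\text{for a.e. }x\in B_2 .
\]
Since $g(y)^2\le C\int|\nabla(g^2)(x)|\,|x-y|^{1-d}dx$, Fubini's theorem and Poincar\'e's inequality yield
\[
\int g^2h\le C\int|g||\nabla g|h\le C\|\nabla g\|\,\|h\nabla g\| .
\]
By \eqref{log} we then have
\[
\int g^2d\mu_h=2\int(g\nabla\log h)\cdot(h\nabla g)+\gamma^2\int g^2h\le C\|\nabla g\|\,\|h\nabla g\| .
\]
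Finally, $\uh(0,2)\|\nabla g\|\le\|h\nabla g\|$.
\end{proof}

The dimension enters through the following lemma. It bounds a quadratic quantity by the square of a total mass, although in $\RR^4$ the potential of a finite measure need not be locally square integrable.

\begin{lemma}\label{cut}
Let $d\le4$ and $1\le r<r'\le2$. Let $\psi\ge0$ be integrable on $B_{r'}$ and satisfy $(\gamma^2-\Delta)\psi\le\nu$ there, where $\nu$ is a finite nonnegative measure on $B_{r'}$. Then there is a Lipschitz function $\eta:\RR^d\to[0,1]$, equal to $1$ on $B_r$ and with compact support in $B_{r'}$, such that
\[
\int\psi^2|\nabla\eta|^2dx\le\frac{C}{(r'-r)^{2d+1}}\Big(\nu(B_{r'})+\int_{B_{r'}}\psi\,dx\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $a$ be the quantity in parentheses, and let $\delta:=(r'-r)/2$. By Kato's inequality, $(\psi-G*\nu)_+$ is subharmonic in $B_{r'}$. It is at most $\psi$, so the mean value inequality gives
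\begin{equation}\label{dom}
\psi\le G*\nu+C\delta^{-d}a\quad\text{a.e. on }B_{r+\delta}.
\end{equation}
Because $d\le4$, we have $G(x)\le C|x|^{-d/2}$. For $1\le\rho\le2$, the integral of $|x-y|^{-d}$ over $x\in\partial B_\rho$ is at most $C\big|\rho-|y|\big|^{-1}$. Minkowski's inequality therefore gives
\[
\int_r^{r+\delta}\|G*\nu\|_{L^2(\partial B_\rho)}\,d\rho\le C\int\!\!\int_r^{r+\delta}\big|\rho-|y|\big|^{-1/2}d\rho\,\nu(dy)\le C\delta^{1/2}a .
\]
By Chebyshev's inequality and \eqref{dom}, there is a set $E\subset(r,r+\delta)$ with $|E|\ge\delta/2$ such that $\|\psi\|_{L^2(\partial B_\rho)}\le C\delta^{-d}a$ for $\rho\in E$. Put
\[
\eta(x):=|E\cap(|x|,\infty)|/|E| .
\]
Then $|\nabla\eta(x)|=1_E(|x|)/|E|$ a.e., and the assertion follows.
\end{proof}

Take $\psi=h$, rescale, and use \eqref{wh}. For $d\le4$, $h\in\cS$ and $r\le1$ we obtain a Lipschitz function $\eta$ with
\begin{equation}\label{capest}
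1_{B(x,r)}\le\eta\le1_{B(x,2r)},\qquad\int h^2|\nabla\eta|^2\le Cr^{d-2}\uh(x,r)^2 .
\end{equation}

\begin{theorem}\label{core}
Let $d\le4$ and $h\in\cS\cap L^2_\loc$. Then $(\cE^h,\cF^h)$ is a regular Dirichlet form on $L^2(\RR^d,m)$, and $C_c^\infty(\RR^d)$ is a core.
\end{theorem}

\begin{proof}
Let $\cF_0$ be the closure of $C_c^\infty(\RR^d)$ in $\cF^h$. By mollification and dominated convergence, it contains the Lipschitz functions with compact support. Bounded functions with compact support are dense in $\cF^h$, so it suffices to show that every such $u\in\cF^h$ belongs to $\cF_0$.

For $r\le1$, enumerate the lattice $(r/d)\mathbf Z^d$ as $\{x_i\}$. The balls $B(x_i,r)$ cover $\RR^d$, and the balls $B(x_i,5r)$ have bounded overlap. Let $\eta_i$ be given by \eqref{capest} at $x_i$, and let $c_i$ be the Lebesgue mean of $u$ on $B(x_i,r)$. Define
\[
u_r:=\frac{\sum_ic_i\eta_i}{\sum_j\eta_j},\qquad\text{so that}\qquad\nabla u_r=\frac{\sum_i(c_i-u_r)\nabla\eta_i}{\sum_j\eta_j}.
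\]
The denominator is at least $1$, and $u_r\in\cF_0$. On $B(x_i,2r)$, the function $u_r$ is a convex combination of numbers $c_j$ with $B(x_j,r)\subset B(x_i,5r)$. By the unweighted Poincar\'e inequality,
\[
|c_i-u_r|^2\le Cr^{2-d}\int_{B(x_i,5r)}|\nabla u|^2\quad\text{on }B(x_i,2r).
\]
Combining this with \eqref{capest} and $\uh(x_i,r)\le C\uh(x_i,5r)$, we find
\[
\int h^2|\nabla u_r|^2\le C\sum_i\uh(x_i,5r)^2\int_{B(x_i,5r)}|\nabla u|^2\le C\int h^2|\nabla u|^2 .
\]
The functions $u_r$ are uniformly bounded, vanish off a fixed compact set, and tend to $u$ at its Lebesgue points as $r\to0$. Hence $u_r\to u$ in $L^2(m)$, and weakly in $\cF^h$. Since $\cF_0$ is weakly closed, $u\in\cF_0$.
\end{proof}

\section{Harnack's inequality}

Only a one-sided bound on the potential is needed in our main theorem. Some such bound is necessary, as the functions $e^{\pm kx_1}$ show.

\begin{theorem}\label{harnack}
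Let $d\le4$. Let $V$ be locally bounded on $B_4$, with $V\ge-\gamma^2$, and let $u,v$ be positive solutions of $\Delta u+Vu=0$ in $B_4$. Then
\[
\sup_{B_1}\frac uv\le C\inf_{B_1}\frac uv,
\]
where $C$ depends only on $d$ and $\gamma$.
\end{theorem}

\begin{proof}
Both $u$ and $v$ are of class $C^1$ and belong to $\cS(B_4)$. Normalize them so that $\inf_{B_2}u=\inf_{B_2}v=1$. By symmetry it is enough to bound $f:=u/v$ from above on $B_1$. We have $\Div(v^2\nabla f)=0$. Put $\sigma:=\mu_v+v\,dx$. Since $f\mu_v=\mu_u$, Lemma~\ref{weak} gives
\begin{equation}\label{start}
\int_{B_2}f\,d\sigma=\mu_u(B_2)+\int_{B_2}u\,dx\le C .
\end{equation}

We use De Giorgi's truncations, measured in $L^1(\sigma)$. For a constant $M$ to be chosen, let
\[
k_n:=M(1-2^{-n}),\quad r_n:=1+2^{-n},\quad f_n:=(f-k_n)_+,\quad a_n:=\int_{B_{r_n}}f_n\,d\sigma .
\]
The function $\psi:=vf_n=(u-k_nv)_+$ is the positive part of a solution. By Kato's inequality,
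\[
(\gamma^2-\Delta)\psi\le(\gamma^2+V)\psi=f_n\mu_v .
\]
Lemma~\ref{cut} thus provides a function $\eta$, equal to $1$ on $B_{r_{n+1}}$ and supported in $B_{r_n}$, with
\[
\int v^2f_n^2|\nabla\eta|^2\le C\,2^{(2d+1)n}a_n^2 .
\]
Testing the equation for $f$ against $\eta^2f_n$ gives $\int v^2|\nabla(\eta f_n)|^2=\int v^2f_n^2|\nabla\eta|^2$. We now apply \eqref{tr} with $h=v$ and $g=\eta f_n$, and obtain
\[
\int_{B_{r_{n+1}}}f_n^2\,d\sigma\le C\,2^{(2d+1)n}a_n^2 .
\]
Moreover $f_{n+1}\le f_n^2/(k_{n+1}-k_n)$. Together with \eqref{start}, this shows that there is $b=b(d,\gamma)>1$ with
\[
a_0\le b,\qquad a_{n+1}\le b^{n+1}a_n^2/M .
\]
Choose $M=b^3$. Induction gives $a_n\le b^{1-n}$, so $\int_{B_1}(f-M)_+\,d\sigma=0$. Hence $f\le M$ on $B_1$.
\end{proof}

When $V\ge0$ the theorem applies at every scale with the same constant, and this has global consequences.

\begin{corollary}\label{green}
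Let $d\le4$, let $V\ge0$ be locally bounded on $\RR^d$, and suppose that $\Delta h+Vh=0$ has a positive solution $h$ on $\RR^d$. Then every positive solution is a multiple of $h$. The minimal Green function of $-\Delta-V$ satisfies
\[
G_V(x,y)\asymp h(x)h(y)\int_{|x-y|}^\infty\frac{dr}{r^{d-1}\,\uh(x,r)^2},\qquad x\ne y,
\]
with absolute constants. In particular, $G_V$ is finite if and only if the integral converges.
\end{corollary}

\begin{proof}
Let $u$ be a positive solution and $a:=\inf u/h$. If the solution $u-ah$ is not identically zero, it is positive. Theorem~\ref{harnack} then gives $\sup_{B_R}(u/h-a)\le C\inf_{B_R}(u/h-a)$, and the right side tends to $0$ as $R\to\infty$. So $u=ah$.

Fix $x$, and put $r:=|x-y|$ and $R:=2^Nr$, where $N\ge1$. Let $g_R$ be the Dirichlet Green function of $-\Div(h^2\nabla\,\cdot)$ in $B(x,R)$ with pole $x$. Then $G_V(x,y)=h(x)h(y)\lim_{N\to\infty}g_R(y)$. Let $\kappa$ be the capacity of $\overline{B(x,r)}$ in $B(x,R)$ for the energy $\int h^2|\nabla\phi|^2$. The set $\{g_R\ge t\}$ has capacity $1/t$. By the maximum principle, $1/\kappa$ therefore lies between the minimum and the maximum of $g_R$ on $\partial B(x,r)$. Theorem~\ref{harnack}, applied along this sphere to $hg_R$ and $h$, gives $g_R(y)\asymp1/\kappa$.

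Taking convex combinations of the functions \eqref{capest} at the scales $2^kr$, and using the Cauchy--Schwarz inequality along rays, we get respectively the two inequalities
\[
c\sum_{k=0}^{N-1}(2^kr)^{2-d}\,\uh(x,2^kr)^{-2}\le\frac1\kappa\le C\int_r^R\rho^{1-d}\,\uh(x,\rho)^{-2}d\rho .
\]
The two sides are comparable by Lemma~\ref{weak}. Now let $N\to\infty$.
\end{proof}

The Harnack inequality also holds for the harmonic functions of the singular forms \eqref{form}.

\begin{corollary}
Let $d\le4$ and $h\in\cS(B_5)$. Suppose that $f\ge0$ belongs to $H^1(B_4)$, that $\int_{B_4}h^2|\nabla f|^2<\infty$, and that $f$ minimizes this integral in $f+H_0^1(B_4)$. Then $\operatorname{ess\,sup}_{B_1}f\le C\operatorname{ess\,inf}_{B_1}f$.
\end{corollary}

\begin{proof}
On $B_4$ the functions $h_\epsilon:=h*\varrho_\epsilon$ are uniformly bounded below and tend to $h$ a.e. By the mean value inequality, $h_\epsilon\le(1+o(1))h$. Let $f_\epsilon\ge0$ be the minimizer in $f+H^1_0(B_4)$ for the weight $h_\epsilon^2$. Both $h_\epsilon f_\epsilon$ and $h_\epsilon$ solve the equation with potential $-\Delta h_\epsilon/h_\epsilon\ge-\gamma^2$. By Theorem~\ref{harnack}, $f_\epsilon$ satisfies the asserted inequality.

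We have $\limsup\int h_\epsilon^2|\nabla f_\epsilon|^2\le\int h^2|\nabla f|^2$. If $\bar f$ is a weak limit of $f_\epsilon$ in $H^1(B_4)$, it follows that $\int(h\wedge k)^2|\nabla\bar f|^2\le\int h^2|\nabla f|^2$ for every $k$. By strict convexity $\bar f=f$, and the inequality passes to the limit.
\end{proof}

In dimension five a thin tube can carry very little of $\mu_h$ and still be a good conductor for the weight $h^2$. We shall let two such tubes meet at a point.

\begin{theorem}\label{five}
Let $d\ge5$.
\begin{itemize}
\item[\rm(a)] There is a superharmonic $h\in\cS\cap L^2_\loc$ for which $C_c^\infty(\RR^d)$ is not dense in $\cF^h$.
\item[\rm(b)] There is a smooth $V\ge0$ on $\RR^d$ for which $\Delta u+Vu=0$ has two non-proportional positive solutions. Consequently, \eqref{ratio} does not hold with a constant independent of $V\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
First let $d=5$, and write $z=(s,y)\in\RR\times\RR^4$. Put $\ell(s):=s^{-8}$ and $\delta(s):=e^{-3\ell(s)}$. Let $N_\delta:=|\cdot|^{-3}*\varrho_\delta$. Thus $N_\delta(z)\le|z|^{-3}$, with equality for $|z|\ge\delta$. Define
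\[
h(z):=\int_{-1}^1t^4N_{\delta(t)}(z-te_1)\,dt .
\]
This function is positive and superharmonic, and it is smooth off the origin. For $|z|>2$ it is harmonic and $O(|z|^{-3})$. We need three further properties.

First, $h\in L^2(\RR^5)$. Indeed, $|\cdot|^{-3}*|\cdot|^{-3}$ is a multiple of the superharmonic function $|\cdot|^{-1}$, so
\[
\int N_\delta(z-a)N_{\delta'}(z-b)\,dz\le C\min\big(|a-b|^{-1},\delta^{-1},\delta'^{-1}\big).
\]
Using $2t^4t'^4\le t^8+t'^8$, we get $\|h\|^2\le C\int_{-1}^1t^8(1+\ell(t))\,dt<\infty$.

Second, $h$ is bounded on the cone $\{|y|\ge|s|\}$, because $|z-te_1|^2\ge t^2/2$ there.

Third, on the set
\[
\Omega:=\{(s,y):0<|s|<1/2,\ e^{-2\ell(s)}<|y|<e^{-\ell(s)}\}
\]
we have
\begin{equation}\label{tube}
h(s,y)^2\ge\frac{c}{\ell(s)|y|^4}.
\end{equation}
To see this, let $|t-s|\le|y|$. Then $|t/s-1|<1/100$, so that $\delta(t)\le e^{-2\ell(s)}<|y|$. These values of $t$ contribute at least $cs^4|y|^{-2}$ to $h(s,y)$.

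For $u\in\cF^h$ and $0<|s|<1/2$, define
\[
F_u(s):=\int_1^2\!\!\int_{S^3}u\big(s,e^{-\theta\ell(s)}\omega\big)\,d\omega\,d\theta,
\]
where $d\omega$ is normalized surface measure. The curves $s\mapsto(s,e^{-\theta\ell(s)}\omega)$ have speed at most $2$. For fixed $s$, the measure $d\omega\,d\theta$ is a constant multiple of $dy/(\ell(s)|y|^4)$. By \eqref{tube}, the map $u\mapsto F_u$ is bounded from $\cF^h$ into $H^1(0,\frac12)$ and into $H^1(-\frac12,0)$. Hence
\[
j(u):=F_u(0+)-F_u(0-)
\]
is a continuous linear functional on $\cF^h$. It vanishes on $C_c^\infty(\RR^5)$.

Let $\chi:[-1,1]\to[-1,1]$ be smooth, with $\chi(t)=\pm1$ for $\pm t\ge1/\sqrt2$, and put $u_0(z):=\chi(s/|z|)$. The gradient of $u_0$ is $O(1/|z|)$ and vanishes outside the cone on which $h$ is bounded. Since also $h\in L^2$, we have $u_0\in\cF^h$. On $\Omega$, $u_0$ is the sign of $s$, so $j(u_0)=2$. This proves (a) for $d=5$.

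Next minimize $\cE^h(f,f)$ over the set $\{f\in\cF^h:|f|\le1,\ j(f)=2\}$, which is nonempty, closed and convex. Minimizing sequences are bounded in $\cF^h$ because $m$ is finite, so a minimizer $f$ exists. It is not constant. If $\phi\in C_c^\infty(\RR^5\setminus\{0\})$, then the truncation of $f+\phi$ at $\pm1$ is admissible, and its energy is at most that of $f+\phi$. Therefore $\Div(h^2\nabla f)=0$ off the origin.

Thus $h$ and $(2+f)h$ are non-proportional positive solutions of $\Delta u+Wu=0$ on $\RR^5\setminus\{0\}$, where $W:=-\Delta h/h\ge0$. Apply the Kelvin transform $u\mapsto|z|^{-3}u(z/|z|^2)$. The new potential $V(z)=|z|^{-4}W(z/|z|^2)$ vanishes near the origin and is smooth on $\RR^5$. The transformed solutions are bounded and harmonic in a punctured neighbourhood of the origin, so they extend to positive solutions on $\RR^5$. This proves the first part of (b). The second part follows, since a uniform inequality \eqref{ratio} would imply uniqueness as in Corollary~\ref{green}.

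For $d>5$, regard $h$, $V$ and the solutions as independent of the additional variables $z'$. Part (b) is then immediate. For (a), choose a nonzero $\xi\in C_c^\infty(\RR^{d-5})$, and use the function $u_0(z)\xi(z')$ and the functional $u\mapsto\int j(u(\cdot,z'))\xi(z')\,dz'$.
\end{proof}

\section{Limits of homopolymers}

Theorem~\ref{core} implies that the diffusion depends continuously on $h$. Write $U_\lambda^h$ for the resolvent of \eqref{form}.

\begin{proposition}\label{cont}
Let $d\le4$, and let $h_n,h\in\cS\cap L^2_\loc$ with $h_n\to h$ in $L^2_\loc$. Then $U^{h_n}_\lambda f\to U^h_\lambda f$ in $L^2_\loc(dx)$ for all $\lambda>0$ and $f\in C_c(\RR^d)$.
\end{proposition}

\begin{proof}
The functions $u_n:=U_\lambda^{h_n}f$ are uniformly bounded, and $\cE_\lambda^{h_n}(u_n,u_n)=\int fu_nh_n^2$ is bounded. By \eqref{wh} the $h_n$ are locally bounded below, uniformly in $n$. So every subsequence of $(u_n)$ has a further subsequence converging to some $u$ a.e., in $L^2_\loc$, and weakly in $H^1_\loc$. Along it, $h_nu_n$ and $h_n\nabla u_n$ converge to $hu$ and $h\nabla u$ as distributions, and hence weakly in $L^2$. Therefore $u\in\cF^h$, and
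\[
\cE^h_\lambda(u,\phi)=\int f\phi\,dm,\qquad\phi\in C_c^\infty(\RR^d).
\]
By Theorem~\ref{core}, $u=U_\lambda^hf$.
\end{proof}

Now let $d\le3$, so that $\cS\subset L^2_\loc$ by \eqref{wh}. Part (a) below shows that the diffusion $X$ of \eqref{form} can be started at every point. Denote its law by $\PP^x_h$, and define a probability measure on $C([0,T],\RR^d)$ by
\begin{equation}\label{polymer}
d\PP^{x,h}_T:=\frac{h(X_T)^{-1}}{\EE_h^x[h(X_T)^{-1}]}\,d\PP^x_h .
\end{equation}

\begin{theorem}\label{limits}
Let $d\le3$.
\begin{itemize}
\item[\rm(a)] For every $h\in\cS$ the diffusion is conservative and has a continuous transition density $p^h_t(x,y)$ with respect to $m$. For $t\le1$,
\[
\frac{c\,e^{-C|x-y|^2/t}}{t^{d/2}\,\uh(x,\sqrt t)^2}\le p_t^h(x,y)\le\frac{C\,e^{-c|x-y|^2/t}}{t^{d/2}\,\uh(x,\sqrt t)^2},
\]
with constants independent of $h$.
\item[\rm(b)] Every sequence $(V_n)$ in $\cV$ has a subsequence along which, for some $h\in\cS$, the measures $\PP^{x,V_n}_T$ converge weakly to $\PP^{x,h}_T$ for all $x\in\RR^d$ and $T>0$.
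\item[\rm(c)] Every $h\in\cS$ arises in this way.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may take $p=2$ in \eqref{wh}. This gives $m(B(x,r))\asymp r^d\uh(x,r)^2$, so $m$ is doubling at scales $r\le1$. Let $B$ be a ball of radius $r\le1$, and let $u_B$ be the Lebesgue mean of a smooth function $u$ on $B$. For a.e. $x,y\in B$,
\[
|u(x)-u_B|^2\le Cr\int_B\frac{|\nabla u(z)|^2}{|x-z|^{d-1}}\,dz,\qquad\int_B\frac{m(dz)}{|z-y|^{d-1}}\le Cr\,h(y)^2 .
\]
The second inequality comes from summing \eqref{wh} over dyadic balls centred at $y$. By Fubini's theorem,
\[
\int_B|u-u_B|^2dm\le Cr^2\int_B|\nabla u|^2dm .
\]
By Theorem~\ref{core} the form is regular. It is strongly local, and its intrinsic metric is a multiple of the Euclidean one.

We now use the following theorem \cite{St,HS}. For such a form, volume doubling and the Poincar\'e inequality up to scale one imply conservativeness, the parabolic Harnack inequality at those scales, and two-sided Gaussian bounds for $t\le1$, with constants depending only on those in the hypotheses. This proves (a).

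(b) Choose positive solutions $h_n$ of $(\gamma^2-\Delta)h_n=V_nh_n$ with $\inf_{B_1}h_n=1$. The diffusion of $h_n$ is the Doob transform of Brownian motion by the local martingale
\[
\frac{h_n(Z_t)}{h_n(x)}\exp\Big(\frac12\int_0^t(V_n(Z_s)-\gamma^2)\,ds\Big).
\]
This is a true martingale because the diffusion is conservative. Comparing \eqref{gibbs} with \eqref{polymer}, we see that $\PP_T^{x,V_n}=\PP_T^{x,h_n}$.

Applying Lemma~\ref{weak} along chains of balls gives
\begin{equation}\label{growth}
e^{-C(1+|y|)}\le\inf_{B(y,1)}h_n\le e^{C(1+|y|)},
\end{equation}
and shows that $(h_n)$ is bounded in $W^{1,1}_\loc\cap L^{5/2}_\loc$. After passing to a subsequence, $h_n$ converges a.e. and in $L^2_\loc$ to some $h\in\cS$.

By (a) and the parabolic Harnack inequality, the kernels $p^{h_n}$ are bounded and equicontinuous on compact subsets of $(0,\infty)\times\RR^d\times\RR^d$. Proposition~\ref{cont} and uniqueness of Laplace transforms identify every limit point as $p^h$. Thus $p^{h_n}\to p^h$ locally uniformly. The Lebesgue densities of the finite-dimensional distributions of $\PP^x_{h_n}$ therefore converge a.e., and by Scheff\'e's lemma in $L^1$, to those of $\PP^x_h$.

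The Gaussian upper bound and doubling give, uniformly in $n$,
\[
\EE^x_{h_n}|X_t-X_s|^4\le C|t-s|^2\quad(|t-s|\le1),\qquad\EE^x_{h_n}e^{a|X_T-x|}\le C(a,T).
\]
So the laws $\PP^x_{h_n}$ are tight. By \eqref{growth}, the weights $h_n(X_T)^{-1}$ are uniformly integrable. Hence the normalizing constants in \eqref{polymer} converge to the positive constant for $h$, the measures $\PP_T^{x,h_n}$ are tight, and their finite-dimensional distributions converge. This proves (b).

(c) Given $h\in\cS$, put $h_n:=h*\varrho_{1/n}$ and $V_n:=(\mu_h*\varrho_{1/n})/h_n$. By \eqref{wh}, each $V_n$ is bounded. Since $h_n$ is a positive solution of $(\gamma^2-\Delta)h_n=V_nh_n$, we have $V_n\in\cV$. Also $h_n\to h$ in $L^2_\loc$ and a.e., so the argument for (b) applies.
\end{proof}

\begin{remark}
Part (a) fails for $d\ge4$. Integrating the lower bound at $t=1/16$ over $B(x,1)$ would give $m(B(x,1))\le Cm(B(x,1/4))$. This is false for $h=G*\varrho_\epsilon$, $|x|=1/2$ and small $\epsilon$, because $G\notin L^2_\loc$. Thus the Gaussian bounds are uniform over attractive potentials exactly when $d\le3$, while the elliptic Harnack inequality is uniform exactly when $d\le4$.
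\end{remark}

\section{Behavior near a polar set}

From now on $d\ge2$ is arbitrary, and $K$ is a nonempty compact set that is polar for Brownian motion. Put $k_\alpha(r):=r^{-\alpha}$ for $\alpha>0$, $k_0(r):=\log(1+1/r)$, and $k_\alpha:=1$ for $\alpha<0$. We write $\Cap_\alpha(K)>0$ if $K$ carries a probability measure $\mu$ with
\[
I_\alpha(\mu):=\iint k_\alpha(|x-y|)\,\mu(dx)\mu(dy)<\infty .
\]

For a probability measure $\mu$ on $K$, let $h:=G*\mu$. Let $X^0$ be the minimal diffusion on $\RR^d\setminus K$ with generator $\frac12\Delta+\nabla\log h\cdot\nabla$. It is the $h$-transform of Brownian motion killed at rate $\gamma^2/2$, and we call it a \emph{Brownian motion conditioned to hit $K$}. Its lifetime is finite, since its survival probability $e^{-\gamma^2t/2}\QQ^x[h(Z_t)]/h(x)$ tends to zero. An \emph{extension} of $X^0$ is a right Markov process on $\RR^d$ with infinite lifetime whose part on $\RR^d\setminus K$ has the law of $X^0$ for almost every starting point.

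\begin{theorem}\label{obstruction}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] The Laplacian on $C_c^\infty(\RR^d\setminus K)$ is not essentially self-adjoint.
\item[\rm(b)] $\Cap_{d-4}(K)>0$.
\item[\rm(c)] For some $\mu$, the process $X^0$ has an extension that is a recurrent $h^2dx$-symmetric diffusion.
\item[\rm(d)] For some $\mu$, the process $X^0$ has an extension with a $\sigma$-finite excessive measure that equals $h^2dx$ on $\RR^d\setminus K$.
\item[\rm(e)] There are $V_n\in\cV$, vanishing outside the $1/n$-neighbourhood of $K$, such that $e^{t(\Delta+V_n)/2}$ does not converge strongly to $e^{t\Delta/2}$ for some $t>0$.
\end{itemize}
\end{theorem}

In (d) the extension may jump, may spend time in $K$, and need not be symmetric. For $K=\{0\}$, all five conditions say that $d\le3$.

\begin{proof}
The equivalence of (a) and (b) is classical. Both hold when $d\le3$. For $d\ge4$ it is the theorem that $K$ is removable for square integrable solutions if and only if its Bessel capacity $C_{2,2}$ vanishes; see \cite[\S\S2.7 and 3.3]{AH} and \cite{HKMa}. Since $G*G$ is comparable to $k_{d-4}$ on bounded sets, $I_{d-4}(\mu)<\infty$ if and only if $h\in L^2$.

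Assume (b), and choose $\mu$ with $h\in L^2$. Let $\cF_0$ be the closure of $C_c^\infty(\RR^d)$ in $\cF^h$. Then $(\cE^h,\cF_0)$ is regular and strongly local. As $m$ is finite, $1\in\cF_0$, so the associated diffusion is recurrent and conservative. Its part on $\RR^d\setminus K$ has core $C_c^\infty(\RR^d\setminus K)$ by \cite[\S4.4]{FOT}, and is therefore $X^0$. This proves (c), which implies (d).

Assume (d). Let $Y$ be the extension, $\hat m$ the excessive measure, $U$ the $1$-resolvent of $Y$, and $\tau$ the hitting time of $K$. Since $\hat m$ is excessive, $U$ is a contraction on $L^2(\hat m)$. Choose a bounded, strictly positive $f\in L^2(\hat m)$, and put
\[
g(x):=\EE^x[e^{-\tau}Uf(Y_\tau)] .
\]
Then $g\le Uf$. Also $g>0$ a.e., because $\tau$ is finite. Hence $\psi:=hg$ is a nonzero element of $L^2(dx)$.

Let $B$ be a ball whose closure misses $K$, and let $\tau_B$ be its exit time. The strong Markov property, written in terms of Brownian motion, gives
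\[
\psi(x)=\QQ^x\big[e^{-(1+\gamma^2/2)\tau_B}\psi(Z_{\tau_B})\big]\quad\text{for a.e. }x\in B .
\]
So $\Delta\psi=(\gamma^2+2)\psi$ off $K$. The adjoint of the nonpositive operator in (a) thus has a positive eigenvalue, and (a) follows.

Assume (b) again, and define $h_n$ and $V_n$ as in the proof of Theorem~\ref{limits}(c). Then $V_n\in\cV$ has the required support, $h_n\to h$ in $L^2$, and $e^{t(\Delta+V_n)/2}h_n=e^{\gamma^2t/2}h_n$. Strong convergence to $e^{t\Delta/2}$ would give this contraction an eigenvalue greater than one. Hence (e) holds.

Finally, suppose that (a) fails. Then $C_c^\infty(\RR^d\setminus K)$ is a core for $\Delta$. If $\phi$ lies in this core and the $V_n$ are as in (e), then $(\Delta+V_n)\phi=\Delta\phi$ for large $n$. This gives strong resolvent convergence. The operators are uniformly bounded above, so their semigroups converge strongly, and (e) fails.
\end{proof}

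\section{Fukushima's decomposition}

Let $\mu$ be a probability measure on $K$ with $h=G*\mu\in L^2$. Let $X$ be the extension constructed above from $(\cE^h,\cF_0)$, started from the normalized measure $m$. By Theorem~\ref{core}, $\cF_0=\cF^h$ when $d\le4$. Since $h$ decays exponentially, the coordinate functions belong to $\cF_0$. Their Fukushima decomposition is
\[
X_t=X_0+B_t+N_t,
\]
where $B$ is a standard Brownian motion and $N$ has zero energy.

\begin{theorem}\label{semimart}
If $I_{d-3}(\mu)<\infty$, then $N_t=\int_0^t\nabla\log h(X_s)\,ds$, the integral converges absolutely, and $X$ is a semi-martingale. Conversely, if $X$ is a semi-martingale, then
\[
\int k_{d-3}(|x-y|)\,\mu(dy)<\infty\quad\text{for $\mu$-a.e. }x .
\]
\end{theorem}

\begin{proof}
On bounded sets $G*|\nabla G|\le Ck_{d-3}$. So the first hypothesis gives $\int h|\nabla h|<\infty$, and by truncation $\nabla(h^2)=2h\nabla h$. Therefore
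\[
\cE^h(x_i,v)=-\int v\,\partial_i\log h\,dm
\]
for $v\in C_c^\infty(\RR^d)$, and by bounded approximation for all bounded $v\in\cF_0$. The measure $|\nabla\log h|\,dm$ is finite and absolutely continuous with respect to $m$, so it is smooth. The first assertion now follows from \cite[Theorem~5.4.2]{FOT}.

For the converse we may assume $d\ge3$, and we allow constants to depend on $\mu$. Put $q:=|\nabla\log h|$ off $K$, and $q:=0$ on $K$. On the time intervals when $X\notin K$, the finite variation part of $X$ has differential $\nabla\log h(X_s)\,ds$. Hence $A_t:=\int_0^tq(X_s)\,ds$ is almost surely finite for all $t$. Define
\[
g(x):=\EE^x\int_0^\infty e^{-t-A_t}dt .
\]
If the set $\{g=0\}$ had positive capacity, $X$ would hit a compact subset of it with positive probability. By the strong Markov property, $A$ would then become infinite. So $g>0$ quasi-everywhere.

Let $g_n$ be defined like $g$, with $q\wedge n$ in place of $q$. Then $g_n$ is a quasi-continuous element of $\cF_0$, $g_n\downarrow g$, and
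\[
\cE^h_1(g_n,g_n)+\int(q\wedge n)g_n^2\,dm=\int g_n\,dm\le m(\RR^d).
\]
By the Banach--Saks theorem and Fatou's lemma, $g$ is a quasi-continuous element of $\cF_0$, and
\begin{equation}\label{gfin}
\int g^2h|\nabla h|\,dx<\infty .
\end{equation}
By \eqref{tr} and a partition of unity, $\int v^2d\mu\le C\cE^h_1(v,v)$ for $v\in C_c^\infty(\RR^d)$. Thus $\mu$ charges no set of zero capacity, and $g>0$ $\mu$-a.e.

Choose a nonnegative $\chi\in C_c^\infty(\RR^d)$ equal to $1$ on $K$, and set
\[
w_\epsilon(x):=\chi(x)\int k_{d-3}\big(\sqrt{|x-y|^2+\epsilon^2}\big)\,\mu(dy),\qquad0<\epsilon<1 .
\]
On bounded sets, this kernel and its gradient are at most $C|x-y|^{2-d}\le CG(x-y)$. Hence $w_\epsilon+|\nabla w_\epsilon|\le Ch$, and \eqref{log} gives $\|w_\epsilon\nabla\log h\|\le C\|h\|$, uniformly in $\epsilon$. For every Lipschitz $v$ with $0\le v\le1$ we obtain
\[
\begin{aligned}
\int v^2w_\epsilon\,d\mu&=\int\nabla h\cdot\nabla(v^2w_\epsilon)+\gamma^2\int v^2w_\epsilon h\\
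&\le\int v^2|\nabla h||\nabla w_\epsilon|+C\|h\nabla v\|\,\|h\|+C\|h\|^2 .
\end{aligned}
\]
Let $v$ tend to $g$ quasi-everywhere with bounded energy. For fixed $\epsilon$, the function $|\nabla h||\nabla w_\epsilon|$ is integrable, so the first term on the right converges. By \eqref{gfin}, its limit is bounded uniformly in $\epsilon$. Letting $\epsilon\downarrow0$, we conclude that
\[
\int g(x)^2\int k_{d-3}(|x-y|)\,\mu(dy)\,\mu(dx)<\infty .
\]
Since $g>0$ $\mu$-a.e., the assertion follows.
\end{proof}

\begin{corollary}
The measure $\mu$ can be chosen so that $X$ is a semi-martingale if and only if $\Cap_{d-3}(K)>0$.
\end{corollary}

\begin{proof}
Finiteness of $I_{d-3}(\mu)$ implies that of $I_{d-4}(\mu)$, so sufficiency follows from Theorem~\ref{semimart}. For necessity, restrict $\mu$ to a set of positive measure on which its $k_{d-3}$-potential is bounded, and normalize.
\end{proof}

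For a smooth compact submanifold $K$ there are therefore three cases. In codimension two, the extension can be a semi-martingale. In codimension three it exists but is never a semi-martingale; the theorem of \cite{FL} is the case of a point in $\RR^3$. In codimension four or more, no extension of the kind in Theorem~\ref{obstruction}(d) exists.

\end{document}
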